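\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lep}{\preccurlyeq}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{Kloosterman sums over primes in progressions of large modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L07; Secondary 11L05, 11L20}
\keywords{Arithmetic progression, bilinear forms, Kloosterman sum, prime}

\begin{abstract}
Let $q$ be prime and $X\le q$. We show that the sum of the normalised Kloosterman sums $\Kl_2(p;q)$ over the primes $p\le X$ in a reduced class modulo $v$ is $O(q^{7/30+\varepsilon}X^{2/3})$, uniformly in $v$. For $X=q$ this saves $q^{1/10}$, where Dunn and Zaharescu saved $q^{1/192}$, and Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c saved $q^{1/18}$ in the case $v=1$. We also prove bounds that decay with $v$. For $X=q$ they give a power saving over $X/v$ for every $v\le q^{11/60-\varepsilon}$, and for almost all $v\le q^{1/4-\varepsilon}$. The earlier range was $v\le q^{1/192-\varepsilon}$. The main input is a bilinear bound that combines the product formula for two Kloosterman sums with a maximal inequality.
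\end{abstract}

\maketitle

\section{Introduction}
A function of algebraic origin on $\F_q$ is expected to oscillate along any sufficiently large set of primes that is defined without reference to $q$. A basic test case is the normalised Kloosterman sum
\begin{equation}\label{Kdef}
\Kl_2(n;q)=\frac1{\sqrt q}\sum_{y\in\F_q^\times}e\Big(\frac{ny+\bar y}{q}\Big),
\end{equation}
which is real and, by Weil's bound, at most $2$ in absolute value. Throughout, $q$ is prime, $(a,q)=1$ and $(u,v)=1$. We study
\[
S(X;v,u):=\sum_{\substack{p\le X\\ p\equiv u\md v}}\Kl_2(ap;q),\qquad 1\le X\le q.
\]

For $v=1$, Fouvry, Kowalski and Michel \cite{FKM} found a power saving when $X\ge q^{3/4+\varepsilon}$, as part of their work on general trace weights. Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c \cite{BFKMM} then obtained the bound $q^{1/6+\varepsilon}X^{7/9}$ for $a=v=1$, and the bound $q^{1/4+\varepsilon}X^{2/3}$ for the smoothed sum. Progressions were treated by Dunn and Zaharescu, who combined stationary phase with the bilinear bounds of \cite{FKM} and \cite{KMS1}.

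\begin{theorem}[{\cite[Theorem~1.2]{DZ}}]\label{DZthm}
Let $a=1$, $v\le q^{1/100}$ and $1\le X\le q$. Then
\[
S(X;v,u)\ll_\varepsilon q^{\frac{11}{192}+\varepsilon}X^{\frac{15}{16}}.
\]
\end{theorem}

This is smaller than the trivial bound $X/v$ only when $v\le X^{1/16}q^{-11/192}$. We improve both the estimate and the range of $v$. Our first result has no restriction on $v$.

\begin{theorem}\label{thmA}
For all $v\ge1$, $1\le X\le q$ and $\varepsilon>0$ we have
\[
S(X;v,u)\ll_\varepsilon q^{\frac7{30}+\varepsilon}X^{\frac23}.
\]
\end{theorem}

The second takes advantage of the sparseness of the progression.

\begin{theorem}\label{thmB}
For all $1\le v\le X\le q$ and $\varepsilon>0$ we have
\begin{equation}\label{three}
S(X;v,u)\ll_\varepsilon q^\varepsilon\big(X^{\frac{11}{12}}v^{-\frac12}+q^{\frac5{24}}X^{\frac{25}{36}}v^{-\frac12}+q^{\frac14}X^{\frac{23}{36}}v^{-\frac13}\big).
\end{equation}
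In particular $S(X;v,u)\ll_\varepsilon q^{1/4+\varepsilon}X^{2/3}v^{-1/2}$.
\end{theorem}

Larger moduli can be reached if one asks only for some power saving.

\begin{theorem}\label{thmC}
For each integer $\ell\ge3$ and each $\delta>0$ there is an $\eta>0$ with the following property. If $1\le X\le q$ and
\begin{equation}\label{range}
v\le q^{-\delta}\min\Big\{X^{\frac{4\ell-1}{6\ell}}q^{-\frac{2\ell-1}{4\ell}},\ X^{\frac{5\ell-2}{9\ell-3}}q^{-\frac{\ell}{3\ell-1}}\Big\},
\end{equation}
then $S(X;v,u)\ll_{\ell,\delta}Xv^{-1}q^{-\eta}$. For $X=q$ and $\ell=5$ the condition reads $v\le q^{11/60-\delta}$.
\end{theorem}

Finally, we have a theorem of Bombieri--Vinogradov type.

\begin{theorem}\label{thmD}
For each $\delta>0$ there is an $\eta>0$ such that, for $1\le X\le q$,
\[
\sum_{v\le Xq^{-3/4-\delta}}\ \max_{(u,v)=1}|S(X;v,u)|\ll_\delta Xq^{-\eta}.
\]
\end{theorem}

Some remarks on the strength of these results are in order.
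\begin{itemize}
\item Theorem \ref{thmA} is sharper than Theorem \ref{DZthm}, and than both bounds of \cite{BFKMM}, wherever those are non-trivial. At $X=q$ the exponents $191/192$, $17/18$ and $11/12$ are all replaced by $9/10$.
\item We measure savings against $X/v$. In the ranges of Theorems \ref{thmC} and \ref{thmD} the number of primes in the sum is $Xv^{-1}q^{o(1)}$ for every $v$ under the Generalised Riemann Hypothesis, and unconditionally for almost all $v$ by the Bombieri--Vinogradov theorem. At $X=q$ the range $v\le q^{1/192-\varepsilon}$ grows to $q^{11/60-\varepsilon}$ for individual moduli, and to $q^{1/4-\varepsilon}$ for almost all moduli. For bounded $v$, Theorem \ref{thmB} is non-trivial when $X\ge q^{9/13+\varepsilon}$.
\item One would like a power saving in the whole P\'olya--Vinogradov range $X/v\ge q^{1/2+\varepsilon}$. We do not prove this. The restriction \eqref{range} comes from products of three factors of size $X^{1/3}$.
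\end{itemize}

As in \cite{FKM,BFKMM,DZ}, Heath-Brown's identity leads to bilinear forms in $\Kl_2(amn;q)$. Cauchy's inequality and completion of the sum over $m$ produce the kernel
\[
\Kl_2(b^2n_1n_2\bar h^2;q)\,e\Big(\frac{b\bar h(n_1+n_2)}q\Big),
\]
where $h$ is dual to $m$. The P\'olya--Vinogradov method bounds this kernel pointwise. Our main point is that its exponential factor is linear in $n_2$, so that it can be removed by a supremum over linear phases. The variables $n_1$ and $h$ then merge into one long variable $n_1\bar h^2$. H\"older's inequality, used as in the work of Davenport--Erd\H os and Karatsuba on character sums, gives a further saving. This argument is in Section \ref{secbil}, and the results that we quote are collected in Section \ref{secprelim}.

Section \ref{secsmooth} treats forms with smooth variables. It adapts estimates from \cite{BFKMM} and from Kerr, Shparlinski, Wu and Xi \cite{KSWX} to a congruence condition and a sharp cut-off. Section \ref{secshift} applies the shift by $ab$ of Vinogradov and Karatsuba, as developed by Friedlander--Iwaniec \cite{FI}, Fouvry--Michel \cite{FM} and Kowalski--Michel--Sawin \cite{KMS2}, inside a progression. It is needed only for Theorems \ref{thmC} and \ref{thmD}. The sum over primes is decomposed in Section \ref{secdec}, and the bounds are optimised in Section \ref{secproofs}. For a different recent approach to bilinear forms with $\Kl_2$, aimed at two variables of length near $q^{1/2}$, see Blomer and Pascadi \cite{BP}.

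\subsection*{Notation}
We write $e_c(x)=e(x/c)$, and $K(n)=\Kl_2(n;q)$, which \eqref{Kdef} defines for all $n\in\F_q$. The unnormalised Kloosterman sum modulo $v$ is $\mathrm{S}(m,n;v)$. The notation $A\lep B$ means that $A\ll_\varepsilon q^\varepsilon B$ for every $\varepsilon>0$. Implied constants may depend on $\ell$ and $\delta$, but not on $a$, $u$ or $v$. We assume that $q$ is large and that $v<q$, as the theorems are otherwise trivial. A \emph{weight} is a smooth function $W$ supported in $[1/2,2]$ with $W^{(j)}\ll_j\log q$ for all $j\ge0$.

\section{Complete sums and point counts}\label{secprelim}
We begin with a well-known product formula.

\begin{lemma}\label{product}
For $b_1,b_2\in\F_q^\times$ and $x\in\F_q$ we have
\[
K(b_1x)K(b_2x)+\one_{x=0}=\one_{b_1=b_2}+\frac1{\sqrt q}\sum_{k\in\F_q^\times}K(b_1b_2\bar k^2)\,e_q\big(\bar k(b_1+b_2)+kx\big).
\]
\end{lemma}

\begin{proof}
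Since $K(bx)=q^{-1/2}\sum_{y\ne0}e_q(xy+b\bar y)$ for $b\neq0$, we have
\[
\sum_{x\in\F_q}K(b_1x)K(b_2x)e_q(-kx)=\sum_{\substack{y_1+y_2=k\\ y_1y_2\ne0}}e_q(b_1\bar y_1+b_2\bar y_2).
\]
For $k=0$ this is $q\one_{b_1=b_2}-1$. For $k\ne0$ put $y_1=k/(1+z)$ and $y_2=kz/(1+z)$ with $z\ne0,-1$. The phase becomes $\bar k(b_1+b_2+b_1z+b_2\bar z)$, so the sum equals
\[
\sqrt q\,K(b_1b_2\bar k^2)e_q\big(\bar k(b_1+b_2)\big)-1.
\]
Now apply Fourier inversion.
\end{proof}

The next three results are due to Fouvry--Kowalski--Michel, Ayyad--Cochrane--Zheng and Cilleruelo--Garaev respectively.

\begin{lemma}[{\cite[Corollary~3.2]{FKM2}}]\label{sumprod}
If some value occurs an odd number of times among $b_1,\dots,b_k\in\F_q^\times$, then
$\sum_{s\in\F_q^\times}K(b_1s)\cdots K(b_ks)\ll_k q^{1/2}$.
\end{lemma}

\begin{lemma}[\cite{ACZ}]\label{fourth}
For any set $I$ of at most $q$ consecutive integers,
\[
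\sum_{\substack{\chi\md q\\ \chi\ne\chi_0}}\Big|\sum_{n\in I}\chi(n)\Big|^4\ll q|I|^2\log^2q.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem~1]{CG}}]\label{hyperbola}
Let $I$ be a set of at most $q$ consecutive integers and let $q\nmid c$. The number of $(x,y)\in I^2$ with $xy\equiv c\md q$ is $\lep1+|I|^{3/2}q^{-1/2}$.
\end{lemma}

We also need the deep estimates of Kowalski, Michel and Sawin. For $j\in\{1,2\}$ let $\mathcal S_j$ be the set of $j$-tuples $\mathbf s$ of distinct elements of $\F_q^\times$, and put $K_{\mathbf s}(x)=K(s_1x)\cdots K(s_jx)$.

\begin{theorem}[{\cite[\S1.3 and \S4]{KMS2}}]\label{KMS}
Let $j\in\{1,2\}$ and $k\ge2$. We have
\[
\sum_{r\in\F_q}\sum_{\mathbf s\in\mathcal S_j}\prod_{i=1}^{2k}K_{\mathbf s}(r+b_i)\ll_k q^{\frac{j+1}2}
\]
for all $\mathbf b\in\F_q^{2k}$ outside a subvariety of codimension at least $(k-1)/2$, defined by $O_k(1)$ equations of degree $O_k(1)$.
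\end{theorem}

The terms with some $r+b_i=0$ contribute $O_k(q)$, so it does not matter whether they are included. For an integer $1\le B<q/2$, the exceptional variety has $O_k(B^{2k-(k-1)/2})$ points in $[B,2B)^{2k}$ by \cite[Lemma~2.3]{KMS2}. Using the trivial bound $O_k(q^{j+1})$ at these points, we get
\begin{equation}\label{KMSmoment}
\sum_{r\in\F_q}\sum_{\mathbf s\in\mathcal S_j}\Big|\frac1B\sum_{B\le b<2B}K_{\mathbf s}(r+b)\Big|^{2k}\ll_k q^{\frac{j+1}2}\qquad\text{if }B^{k-1}\ge q^3.
\end{equation}

\section{Bilinear bounds}\label{secbil}
The following maximal inequality is the source of our gain over the P\'olya--Vinogradov method.

\begin{lemma}\label{maximal}
Let $\ell\ge2$ be an integer, $L,R\ge1$, $1\le H\le q$ and $LH\ll q$. Let $\mathcal L,\mathcal R\subset[1,q-1]$ be arithmetic progressions of integers with at most $2L$ and $2R$ terms. For coefficients $\gamma_r\lep1$ put
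\[
F(s):=\sup_{\xi\in\R}\Big|\sum_{r\in\mathcal R}\gamma_rK(sr)e(r\xi)\Big|.
\]
Then for every $b\in\F_q^\times$,
\[
\sum_{w\in\mathcal L}\ \sum_{0<|h|\le H/2}F(bw\bar h^2)\lep LHR\Big(\frac{q^{1/2}+qR^{1-\ell}}{LH}\Big)^{\frac1{2\ell}}.
\]
\end{lemma}

\begin{proof}
We may assume that $|\gamma_r|\le1$. List $\mathcal R$ in increasing order as $r_0,r_1,\dots$, and let $P_s(\xi)=\sum_j\gamma_{r_j}K(sr_j)e(j\xi)$. Then $F(s)=\sup|P_s|$. The trigonometric polynomial $P_s^\ell$ has $O(R)$ terms, so Cauchy's inequality and Parseval's identity give $F(s)^{2\ell}\ll R\int_0^1|P_s|^{2\ell}$. Hence
\[
\sum_{s\ne0}F(s)^{2\ell}\ll R\sum_{j_1+\dots+j_\ell=j_{\ell+1}+\dots+j_{2\ell}}\Big|\sum_{s\ne0}\prod_{i=1}^{2\ell}K(sr_{j_i})\Big|.
\]
There are $O(R^{2\ell-1})$ tuples here, and in $O(R^\ell)$ of them every value occurs an even number of times. By Lemma \ref{sumprod},
\begin{equation}\label{Fmoment}
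\sum_{s\ne0}F(s)^{2\ell}\ll R^{2\ell}\big(q^{1/2}+qR^{1-\ell}\big).
\end{equation}

Let $\rho(s)$ be the number of pairs $(w,h)$ in the sum with $bw\bar h^2=s$. Then $\sum_s\rho(s)\ll LH$, and
\[
\sum_s\rho(s)^2=\frac1{q-1}\sum_{\chi\md q}\Big|\sum_{w\in\mathcal L}\chi(w)\Big|^2\Big|\sum_{0<|h|\le H/2}\chi^2(h)\Big|^2.
\]
The two characters with $\chi^2=\chi_0$ contribute $O(L^2H^2/q)=O(LH)$. Modulo $q$ the set $\mathcal L$ is a dilate of an interval, and the map $\chi\mapsto\chi^2$ is two-to-one onto its image. So the other characters contribute $\lep LH$, by Cauchy's inequality and Lemma \ref{fourth}. The lemma now follows from \eqref{Fmoment} and H\"older's inequality in the form
\[
\sum_{s\neq0}\rho F\le\Big(\sum_{s\neq0}\rho\Big)^{1-\frac1\ell}\Big(\sum_{s\neq0}\rho^2\Big)^{\frac1{2\ell}}\Big(\sum_{s\neq0} F^{2\ell}\Big)^{\frac1{2\ell}}.\qedhere
\]
\end{proof}

For coefficients $\alpha_m,\beta_n\lep1$ define
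\begin{equation}\label{Bdef}
\mathcal B(v,u):=\sum_{\substack{m\le M,\ n\le N\\ mn\equiv u\md v}}\alpha_m\beta_nK(amn).
\end{equation}

\begin{prop}\label{typeII}
Let $\ell\ge2$ be an integer. Suppose that $M,N\ge v$, $N\ll M$ and $MN\ll q$, and put $\Delta:=q^{1/2}v/M$. Then
\begin{equation}\label{II}
\mathcal B(v,u)\lep\frac{MN}v\bigg\{\Big(\frac vN\Big)^{\frac12}+\Big(\Delta^{2\ell-1}\frac vN\Big)^{\frac1{4\ell}}+\Big(\Delta^{2\ell-1}q^{\frac12}\frac{v^\ell}{N^\ell}\Big)^{\frac1{4\ell}}\bigg\}.
\end{equation}
Suppose further that $v=1$, $N=RT$ with $R,T\ge1$, and $NT\ll M$. If $\beta$ is the Dirichlet convolution of sequences $\gamma_r,\gamma'_t\lep1$ supported on $r\le R$ and $t\le T$, then
\begin{equation}\label{IIfac}
\mathcal B(1,1)\lep MN\bigg\{N^{-\frac12}+\Big(\Delta^{2\ell-1}\,\frac{1+q^{1/2}R^{1-\ell}}{NT}\Big)^{\frac1{4\ell}}\bigg\}.
\end{equation}
\end{prop}

\begin{proof}
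Put $M'=M/v$, $N'=N/v$ and $H=q/M'=\Delta q^{1/2}$. Note that $N\ll q^{1/2}$. Fix a reduced class $c$ modulo $v$, let $\mathcal N$ be the set of $n\le N$ in that class, and let $\mathcal B_c$ be the part of \eqref{Bdef} with $n\in\mathcal N$. In $\mathcal B_c$ we have $m=m_0+vj$ with $m_0$ fixed and $0\le j\le M'$.

Fix a non-negative Schwartz function $\Phi\ge\one_{[0,1]}$ whose Fourier transform is supported in $(-1/2,1/2)$. By Cauchy's inequality,
\[
|\mathcal B_c|^2\lep M'\sum_{j\in\Z}\Phi\Big(\frac j{M'}\Big)\Big|\sum_{n\in\mathcal N}\beta_nK\big(an(m_0+vj)\big)\Big|^2.
\]
Expand the square and apply Lemma \ref{product} with $b_i=an_i$ and $x=m_0+vj$. The term $\one_{x=0}$ subtracts a non-negative multiple of $|\sum\beta_n|^2$, and may be dropped. Write $k=h\bar v$ with $|h|<q/2$. By Poisson summation, $\sum_j\Phi(j/M')e_q(hj)$ is $O(M')$, and it vanishes unless $|h|\le H/2$. With $b=av$ we obtain
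\begin{equation}\label{dual}
|\mathcal B_c|^2\lep M'^2\Big(N'+q^{-\frac12}\sum_{0<|h|\le H/2}|\mathcal T(h)|\Big),
\end{equation}
where
\[
\mathcal T(h):=\sum_{n_1,n_2\in\mathcal N}\overline{\beta_{n_1}}\beta_{n_2}K(b^2n_1n_2\bar h^2)\,e_q\big(b\bar h(n_1+n_2)\big).
\]

Define $F$ as in Lemma \ref{maximal}, with $\mathcal R=\mathcal N$ and coefficients $\beta$. Then
\[
|\mathcal T(h)|\lep\sum_{n_1\in\mathcal N}F(b^2n_1\bar h^2).
\]
Since $N'H=qN/M\ll q$, the lemma applies with $L=R=N'$. It gives
\[
q^{-\frac12}\sum_h|\mathcal T(h)|\lep N'^2\Delta\Big(\frac{1+q^{1/2}N'^{1-\ell}}{N'\Delta}\Big)^{\frac1{2\ell}}.
\]
Insert this in \eqref{dual}, take square roots and sum over $c$. This proves \eqref{II}.

For \eqref{IIfac}, write $n_2=rt$ and $w=n_1t$. For fixed $h$, $n_1$ and $t$, the exponential in $\mathcal T(h)$ is a linear phase in $r$. Define $F$ with $\mathcal R=[1,R]\cap\Z$ and coefficients $\gamma$. The divisor bound gives
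\[
|\mathcal T(h)|\lep\sum_{w\le NT}F(b^2w\bar h^2).
\]
We have $NTH\ll q$, and $NT\ll q^{2/3}$ because $N^2T\ll q$. Lemma \ref{maximal} with $L=NT$ completes the proof.
\end{proof}

\section{Bilinear forms with smooth variables}\label{secsmooth}

\subsection{Two smooth variables}
For $v=1$ and a smooth cut-off, the following argument is the Voronoi summation used in \cite{BFKMM}, after Shparlinski and Zhang \cite{SZ}.

\begin{prop}\label{twosmooth}
Let $W_1,W_2$ be weights, $M,N\ge1$, $MN\ll q$, $Z>0$ and $(b,q)=(c,v)=1$. Then
\[
\sum_{\substack{mn\le Z\\ mn\equiv c\md v}}W_1\Big(\frac mM\Big)W_2\Big(\frac nN\Big)K(bmn)\lep(qMN)^{\frac13}.
\]
\end{prop}

\begin{proof}
Put $Q=(MN)^{2/3}q^{-1/3}v^{-1}$. If $Q\le1$, the trivial bound $\lep MN/v+1$ suffices. Otherwise let $\omega$ be smooth and non-increasing, with $\omega(t)=1$ for $t\le Z/(MN)$, $\omega(t)=0$ for $t\ge Z/(MN)+1/Q$, and $\omega^{(j)}\ll_jQ^j$. Replacing the condition $mn\le Z$ by the factor $\omega(mn/(MN))$ costs $\lep MN/(vQ)+1$, which is acceptable.

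Let $G(x,y)=W_1(x)W_2(y)\omega(xy)$. Integration by parts shows that $\widehat G(\xi)$ is negligible for $|\xi|>q^\varepsilon Q$. We claim that also
\begin{equation}\label{decay}
\widehat G(\xi)\lep(1+|\xi|)^{-\frac32}.
\end{equation}
As $\omega(t)$ is an average of functions $\one_{t\le z}$, it is enough to prove this with $\one_{xy\le z}$ in place of $\omega(xy)$. We may suppose that $|\xi|\ge1$ and, by symmetry, that $|\xi_2|\ge|\xi_1|$. Two integrations by parts in $y$ turn the transform into
\[
\frac{-1}{2\pi i\xi_2}\int W_1(x)W_2\Big(\frac zx\Big)e\Big(-\xi_1x-\frac{\xi_2z}x\Big)dx+O\Big(\frac{\log^2q}{\xi_2^2}\Big).
\]
The integral vanishes unless $z\asymp1$, and is then $\lep|\xi_2|^{-1/2}$ by the second derivative test. This proves \eqref{decay}.

Opening the Kloosterman sum gives
\[
\sum_{m,n\in\F_q}\big(K(bmn)+q^{\frac12}\one_{m=n=0}\big)e_q(hm+kn)=q^{\frac32}\one_{hk=b}.
\]
The added term does not affect our sum, in which $0<mn\ll q$. By Poisson summation modulo $qv$ in both variables, the smoothed sum therefore equals
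\begin{equation}\label{voronoi}
\frac{MN}{q^{1/2}v^2}\sum_{hk\equiv bv^2\md q}\mathrm S(h\bar q,ck\bar q;v)\,\widehat G\Big(\frac{hM}{qv},\frac{kN}{qv}\Big).
\end{equation}
By Weil's bound the Kloosterman sum here is $\lep(vd)^{1/2}$, where $d=(h,k,v)$. Fix $d\mid v$ and $1\le t\ll q^\varepsilon Q$, and consider the pairs with $\max(|h|M,|k|N)\le tqv$. The integer $hk/d^2$ is non-zero and lies in a fixed class modulo $q$. So the number of pairs is
\[
\lep1+\frac{t^2qv^2}{MNd^2}\ll\frac{t^2qv^2}{MNd^2}.
\]
Using \eqref{decay} and summing over $d$ and dyadic $t$, we see that \eqref{voronoi} is $\lep(qvQ)^{1/2}=(qMN)^{1/3}$.
\end{proof}

\subsection{One smooth variable}
Let $W$ be a weight, $X<q$ and $1\le N\le 2X$. Put $M=X/N$ and
\[
\mathcal I:=\sum_{m\ge1}\bigg|\sum_{\substack{X/2<mn\le X\\ mn\equiv u\md v}}W\Big(\frac nN\Big)K(amn)\bigg|,\qquad
T_m(Z):=\sum_{\substack{0<n\le Z\\ mn\equiv u\md v}}K(amn).
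\]
Only $m\in[M/4,2M]$ with $(m,qv)=1$ contribute to $\mathcal I$, and we write $\sum'$ for a sum over these $m$. By partial summation,
\begin{equation}\label{partial}
\mathcal I\lep\sup\sideset{}{'}\sum_m|T_m(Z_m)|,
\end{equation}
where the supremum is over the choices $Z_m=X/m$, $Z_m=X/(2m)$, and $Z_m=yN$ with $y\in[1/2,2]$ independent of $m$. In all cases $Z_m\ll N$.

The next bound has the strength of \cite[Theorem~2.1]{KSWX}, which treats $v=1$ and a rectangular range of summation.

\begin{prop}\label{onesmooth}
If $v^2\le N\le q^{2/3}$, then $\mathcal I\lep(qX)^{1/2}N^{-1/4}$.
\end{prop}

\begin{proof}
We may assume that $N>4$. Put $P=qv$ and $H_0=P/N$, so that $q^{1/3}\le H_0<q/2$. The sum
\[
\sum_{\substack{n\md P\\ mn\equiv u\md v}}K(amn)e_P(-hn)
\]
vanishes if $q\mid h$. Otherwise it equals $q^{1/2}g_m(h)$, where $g_m(h):=e_q(amv\bar h)e_v(-hu\overline{qm})$. Count the integers $n\in(0,Z]$ in each class modulo $P$ by means of the expansion
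\[
\{t\}-\frac12=-\sum_{0<|h|<q/2}\frac{e(ht)}{2\pi ih}+O\Big(\min\Big(1,\frac1{q\|t\|}\Big)\Big).
\]
This gives
\[
T_m(Z)=q^{\frac12}\sum_{0<|h|<q/2}g_m(h)\frac{e(hZ/P)-1}{2\pi ih}+O(v\log q).
\]
The error contributes $\lep Mv\le XN^{-1/2}$ to \eqref{partial}, which is acceptable. For $|h|\le H_0$ write the fraction as $(Z/P)\int_0^1e(hZy/P)\,dy$, and note that $Z_m/P\ll1/H_0$. Split the remaining $h$ into dyadic ranges, and separate the two terms of the numerator. It then suffices to bound
\[
\mathcal U:=\frac{q^{1/2}}H\sideset{}{'}\sum_m|U(m)|,\qquad U(m):=\sum_{0<|h|\le H}c_h\,g_m(h)\,e\Big(\frac{\kappa h}m\Big),
\]
where $H_0\le H<q/2$, $c_h\ll1$ and $0\le\kappa\le M/H_0$ are independent of $m$.

Fix a smooth $W_0\ge\one_{[1/4,2]}$ with compact support in $(0,\infty)$. Then
\[
\mathcal U^2\ll\frac{qM}{H^2}\sum_{(m,v)=1}W_0\Big(\frac mM\Big)|U(m)|^2.
\]
The diagonal terms $h_1=h_2$ contribute $O(qM^2/H_0)=O(X^2/N)$, which is acceptable. For $h_1\ne h_2$, Poisson summation modulo $P$ turns the sum over $m$ into
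\[
\frac Mv\sum_{k\equiv av^2(\bar h_2-\bar h_1)\md q}\mathrm S\big(k\bar q,(h_2-h_1)u\bar q;v\big)\int W_0(y)\,e\Big(\frac{\kappa(h_1-h_2)}{My}-\frac{kMy}P\Big)dy.
\]
Here $q\nmid k$. Put $t=1+\kappa|h_1-h_2|/M\le3H/H_0$. The integral is $O(t^{-1/2})$ by the second derivative test, and is negligible for $|k|>q^\varepsilon tP/M$. We may thus restrict to $|k|\le3q^\varepsilon PH/(MH_0)$ and bound the integral by $\lep(P/(M|k|))^{1/2}$. The Kloosterman sum is $\lep v^{1/2}(k,v)^{1/2}$.

Fix $k$ and let $z\equiv av^2\bar k\md q$. The congruence on $h_1,h_2$ is equivalent to
\[
(z+h_1)(z-h_2)\equiv z^2\md q.
\]
By Lemma \ref{hyperbola}, and since $H\ge q^{1/3}$, it has $\lep H^{3/2}q^{-1/2}$ solutions. Summing over $k$, we find that the off-diagonal contribution to $\mathcal U^2$ is
\[
\lep\frac{qM}{H^2}\cdot\frac M{v^{1/2}}\cdot\frac PM\Big(\frac H{H_0}\Big)^{\frac12}\cdot\frac{H^{3/2}}{q^{1/2}}=qMN^{\frac12}=qXN^{-\frac12}.\qedhere
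\]
\end{proof}

\section{Shifts inside a progression}\label{secshift}
In this section $0<\delta<1$ and $B=\lfloor q^{\delta/4}\rfloor$. We fix an integer $k=k(\delta)$ with $B^{k-1}\ge q^3$, and $\eta$ denotes a positive number depending only on $\delta$. Consider a list of $O(J)$ points $(r,\mathbf s)\in\F_q\times\mathcal S_j$ in which each point occurs $\lep1$ times. H\"older's inequality and \eqref{KMSmoment} show that the sum over this list satisfies
\begin{equation}\label{list}
\sum_{(r,\mathbf s)}\Big|\frac1B\sum_{B\le b<2B}K_{\mathbf s}(r+b)\Big|\lep J\Big(\frac{q^{(j+1)/2}}J\Big)^{\frac1{2k}}.
\end{equation}

\begin{prop}\label{shiftI}
If $N\gg vq^\delta$ and $XN\gg v^2q^{1+\delta}$, then $\mathcal I\ll Xv^{-1}q^{-\eta}$.
\end{prop}

\begin{proof}
Put $D=N/(vq^{\delta/2})$. Replacing $K(amn)$ by $K(am(n+vdb))$ changes $T_m(Z)$ by $O(db)$. Average over $1\le d\le D$ and $B\le b<2B$. By \eqref{partial},
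\[
\mathcal I\lep MDB+\frac1D\sideset{}{'}\sum_m\sum_{\substack{0<n\ll N\\ mn\equiv u\md v}}\sum_{d\le D}\Big|\frac1B\sum_{B\le b<2B}K\big(s(r+b)\big)\Big|,
\]
where $r=n\overline{vd}$ and $s=amvd$. The first term is at most $Xv^{-1}q^{-\delta/4}$. The point $(r,s)$ determines $mn$ and $mvd$ modulo $q$. Both are positive integers of size $O(q)$, so each point arises from $\lep1$ triples $(m,n,d)$. Now apply \eqref{list} with $j=1$ and $J=XD/v\gg q^{1+\delta/2}$.
\end{proof}

When we average over $v$, the modulus itself can be recovered from the point $(r,\mathbf s)$, up to $q^\varepsilon$ choices. This lengthens the list at no cost.

\begin{prop}\label{shiftII}
Let $V\ge1$, $M,N\gg Vq^\delta$ and $Vq^{3/4+\delta}\ll MN\ll q$. Then
\[
\sum_{V/2<v\le V}\ \max_{(u,v)=1}|\mathcal B(v,u)|\ll MNq^{-\eta}.
\]
\end{prop}

\begin{proof}
Let $u_v$ attain the maximum. By Cauchy's inequality in $(v,m)$, the square of the left side is $\lep VM(MN+\mathcal O)$, where
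\[
\mathcal O:=\sum_{V/2<v\le V}\ \sum_{\substack{n_1,n_2\le N,\ n_1\ne n_2\\ n_1\equiv n_2\md v,\ (n_1,v)=1}}\bigg|\sum_{\substack{m\le M\\ mn_1\equiv u_v\md v}}K(amn_1)K(amn_2)\bigg|.
\]
We have $VM^2N\ll(MN)^2q^{-\delta}$. It remains to save a power of $q$ over the trivial bound $MN^2/V$ for $\mathcal O$.

There are $O(N^2)$ triples $(v,n_1,n_2)$. Put $D=M/(Vq^{\delta/2})$ and shift $m$ by $vdb$ as in the last proof. This gives
\[
\mathcal O\ll N^2DB+\frac1D\sum_{v,n_1,n_2,m,d}\Big|\frac1B\sum_{B\le b<2B}K_{\mathbf s}(r+b)\Big|,
\]
with $r=m\overline{vd}$ and $\mathbf s=(avdn_1,avdn_2)\in\mathcal S_2$. The first term is at most $MN^2V^{-1}q^{-\delta/4}$. The point $(r,\mathbf s)$ determines $mn_1$, $mn_2$ and $vdn_1$ modulo $q$, and these are positive integers of size $O(q)$. So each point occurs $\lep1$ times. Apply \eqref{list} with $j=2$ and $J=MN^2D/V\gg q^{3/2+3\delta/2}$.
\end{proof}

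\section{Decomposition of the sum over primes}\label{secdec}
Write $X=q^x$ and $v=q^\theta$, and suppose that $1/2\le x<1$. Let
\[
\Psi(X):=\sum_{\substack{X/2<n\le X\\ n\equiv u\md v}}\Lambda(n)K(an).
\]
For $n\le X$, Heath-Brown's identity \cite{HB} reads
\[
\Lambda(n)=\sum_{j=1}^5(-1)^{j-1}\binom5j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\ m_1,\dots,m_j\le X^{1/5}}}\mu(m_1)\cdots\mu(m_j)\log n_1.
\]
After a smooth dyadic partition of each variable, $\Psi(X)$ is a linear combination, with bounded coefficients, of $\lep1$ sums
\[
\Sigma=\sum_{\substack{X/2<n_1\cdots n_r\le X\\ n_1\cdots n_r\equiv u\md v}}\gamma_1(n_1)\cdots\gamma_r(n_r)K(an_1\cdots n_r),\qquad r\le10.
\]
Here $\gamma_i\ll\log q$ is independent of $u$ and $v$ and is supported in $[N_i/2,2N_i]$, where $N_i\ge1$ and $N_1\cdots N_r\asymp X$. After reordering, we can choose exponents with
\[
N_i\asymp q^{\nu_i},\qquad\nu_1\ge\dots\ge\nu_r\ge0,\qquad\nu_1+\dots+\nu_r=x.
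\]
If $\nu_i\ge x/4$, then $\gamma_i(n)=W_i(n/N_i)$ for a weight $W_i$. A \emph{subsum} is the sum of the $\nu_i$ over a subset of the indices. We have three ways to bound $\Sigma$.

\subsection{Method 1: general coefficients}
Fourier inversion of a trapezoid in $\log n$ gives $\one_{X/2<n\le X}=\int_\R g(t)n^{it}dt$ for all integers $n\ge1$, with $\int|g|\ll\log q$. The factor $n^{it}$ can be absorbed in the $\gamma_i$. So a subsum $\sigma$ reduces $\Sigma$ to forms \eqref{Bdef} with $N=Cq^\sigma$ and $M=Cq^{x-\sigma}$, where $C\geq1$ is a constant. If $\theta\le\sigma\le x/2$, then \eqref{II} gives
\begin{equation}\label{M1}
\Sigma\lep Xq^{-\theta}\big(q^{(\theta-\sigma)/2}+q^{E_1/(4\ell)}+q^{E_2/(4\ell)}\big),
\end{equation}
where
\begin{align*}
E_1&=\ell-\tfrac12-(2\ell-1)x+(2\ell-2)\sigma+2\ell\theta,\\
E_2&=\ell-(2\ell-1)x+(\ell-1)\sigma+(3\ell-1)\theta.
\end{align*}
Both $E_1$ and $E_2$ increase with $\sigma$.

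We may instead detect the congruence with characters modulo $v$ and absorb these in the $\gamma_i$. Hence, whatever the value of $v$, we may also use \eqref{M1} with $\theta=0$. In the same way we may use \eqref{IIfac}. Let $\mu_1\le\mu_2$ be subsums over disjoint sets of indices, with $\sigma=\mu_1+\mu_2\le2x/5$. Taking $\ell=4$, $T\asymp q^{\mu_1}$ and $R\asymp q^{\mu_2}$, we get
\begin{equation}\label{M1fac}
\Sigma\lep X\big(q^{-\sigma/2}+q^{E_3/16}+q^{E_4/16}\big),
\end{equation}
where
\[
E_3=\tfrac72-7x+5\sigma+\mu_2,\qquad E_4=4-7x+5\sigma-2\mu_2.
\]

\subsection{Method 2: two smooth variables}
Let $\sigma$ be the sum of one or two of the $\nu_i$, each at least $x/4$. Apply Proposition \ref{twosmooth} to the corresponding variables and sum trivially over the others. If there is only one such variable, take $N=1$ in the proposition and a weight with $W_2(1)=1$. We obtain
\begin{equation}\label{M2}
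\Sigma\lep Xq^{\frac13-\frac{2\sigma}3}.
\end{equation}

\subsection{Method 3: one smooth variable}
If $\nu_1\ge x/4$, then $\Sigma\lep\mathcal I$ with $N=N_1$. So Propositions \ref{onesmooth} and \ref{shiftI} are available.

\subsection{Grouping the variables}
The choice of method rests on a simple observation.

\begin{lemma}\label{blocks}
Let $0<\alpha\le\beta$, and suppose that no subsum lies in $[\alpha,\beta]$. Call $\nu_i$ \emph{large} if $\nu_i>\beta$. The remaining indices can be partitioned into $k\ge0$ blocks, with sums $\mu_1\le\dots\le\mu_k<\alpha$, such that $\mu_i+\mu_j>\beta$ for $i\ne j$. In particular $k\le1$ if $2\alpha\le\beta$.
\end{lemma}

\begin{proof}
Each remaining $\nu_i$ is less than $\alpha$. Start from singletons, and merge two blocks whenever their total is less than $\alpha$. When this stops, any two blocks have total at least $\alpha$, and hence more than $\beta$.
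\end{proof}

\section{Proofs of the main theorems}\label{secproofs}
We may assume that $X<q$, since the prime $p=q$ contributes $O(1)$. Theorem \ref{thmB} is trivial for $v>X^{1/6}$. We shall see that \eqref{range} forces $v\le X^{1/5}$ and $X\ge q^{2/3}$, while the moduli in Theorem \ref{thmD} are at most $X^{1/4}$. So in each case the contribution $\lep X^{1/2}$ of higher prime powers is acceptable. By partial summation and dyadic decomposition it is enough to estimate $\Psi(Y)$ for $Y\le X$. The trivial bound is
\begin{equation}\label{trivial}
\Psi(Y)\lep Y/v+1.
\end{equation}
The bounds in Theorems \ref{thmA} and \ref{thmB} increase with $X$, and they absorb the term $1$ in \eqref{trivial}. In Theorems \ref{thmC} and \ref{thmD} we use \eqref{trivial} for $Y\le Xq^{-\delta/2}$, and for larger $Y$ the hypotheses hold with $(Y,\delta/2)$ in place of $(X,\delta)$. It therefore suffices to prove each bound for the sums $\Sigma$ of Section \ref{secdec}, in the range where it does not follow from \eqref{trivial}.

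\subsection{Proof of Theorem \ref{thmA}}
Put
\[
\eta=\frac x3-\frac7{30},\qquad\tau=\frac x4+\frac3{40},\qquad\lambda=\frac{16}{15}-\frac{2x}3.
\]
We must show that $\Sigma\lep Xq^{-\eta}$. By \eqref{trivial} we may assume that $x>7/10$ and $v\le q^\eta\le q^{1/10}$. Note that $0<2\eta<\tau\le x/2$, $2\tau\le13/20$ and $\lambda\ge2/5$.

\subsubsection{A subsum in $[2\eta,\tau]$}
Apply \eqref{M1} with $\ell=3$ and $\theta=0$. This suffices, because
\[
E_1\le\tfrac52-5x+4\tau=-12\eta,\qquad E_2\le3-5x+2\tau=-12\eta-\tfrac12\big(x-\tfrac7{10}\big).
\]
From now on there is no such subsum, and we use Lemma \ref{blocks} with $[\alpha,\beta]=[2\eta,\tau]$.

\subsubsection{Long smooth variables}
If there are at least two large exponents, or if $\nu_1\ge2\tau$, then \eqref{M2} applies with $\sigma\ge2\tau$. This suffices since $1/3-4\tau/3=-\eta$. If $\lambda\le\nu_1<2\tau$, then $v^2\le N_1\le q^{2/3}$, and Proposition \ref{onesmooth} gives
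\[
\Sigma\lep q^{\frac{1+x}2-\frac\lambda4}=Xq^{-\eta}.
\]

\subsubsection{Many short variables}
In the remaining case there is at most one large exponent, and it is less than $\lambda$. We have
\[
x-\lambda-6\eta=\frac{1-x}3\ge0,\qquad x-10\eta=\frac{7(1-x)}3\ge0,
\]
and each block has sum less than $2\eta$. So $k\ge4$ if there is a large exponent, and $k\ge6$ if there is none. Put $\sigma=\mu_1+\mu_2$. The inequalities $\tau<\sigma<4\eta$ force $x>9/10$, and hence $\tau<x/3$. If there is a large exponent, then $\sigma\le(x-\tau)/2$. If there is none, then $\sigma\le x/3$. In both cases
\[
\tau<\sigma\le\frac{x-\tau}2=\frac{3x}8-\frac3{80},\qquad\frac\sigma2\le\mu_2<2\eta.
\]
Thus \eqref{M1fac} applies. We have $\sigma/2>\eta$, and
\begin{align*}
E_3+16\eta&\le\tfrac72-7x+5\sigma+18\eta\le\frac{70x-71}{80}<0,\\
E_4+16\eta&\le4-7x+4\sigma+16\eta\le\frac{7-10x}{60}<0.
\end{align*}
This completes the proof.\qed

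\subsection{Proof of Theorem \ref{thmB}}
We may assume that the first and third terms of \eqref{three} are at most $X/v$. This means that $v\le X^{1/6}$ and $v\le X^{13/24}q^{-3/8}$.

If there is a subsum in $[x/6,x/3]$, apply \eqref{M1} with $\ell=3$. We have
\[
E_1\le\frac52-\frac{11x}3+6\theta,\qquad E_2\le3-\frac{13x}3+8\theta,
\]
and the three terms of \eqref{M1} give those of \eqref{three}. Otherwise Lemma \ref{blocks}, applied to this interval, gives $k\le1$. There are then one or two large exponents, with sum at least $5x/6$. By \eqref{M2} we have $\Sigma\lep q^{1/3}X^{4/9}$. This is at most the third term of \eqref{three}, since $v\le X^{7/12}q^{-1/4}$.

The last assertion of the theorem is trivial for $v>X^{1/6}$. For $v\le X^{1/6}$ and $X\le q$, each term in the bracket in \eqref{three} is at most $q^{1/4}X^{2/3}v^{-1/2}$.\qed

\subsection{Proof of Theorem \ref{thmC}}
Put $\alpha=\theta+\delta$ and $d=1/2+\alpha-2x/3$. The first condition in \eqref{range} says that
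\[
(2\ell-1)d\le\frac x3-\alpha=\frac12-\frac x3-d.
\]
It follows that $4d\le x/3-\alpha$. Indeed, for $d\ge0$ we use $2\ell-1\ge4$, and for $d<0$ the right side is positive. Equivalently,
\begin{equation}\label{five}
5\alpha\le3x-2.
\end{equation}
In particular $x\ge2/3$ and $\alpha\le x/5$, as claimed above.

Suppose that there is a subsum $\sigma\in[\alpha,x/3]$. Then $\theta-\sigma\le-\delta$, and \eqref{range} gives
\begin{align*}
E_1&\le\ell-\frac12-\frac{(4\ell-1)x}3+2\ell\theta\le-2\ell\delta,\\
E_2&\le\ell-\frac{(5\ell-2)x}3+(3\ell-1)\theta\le-(3\ell-1)\delta.
\end{align*}
So \eqref{M1} yields $\Sigma\lep Xv^{-1}q^{-\delta/2}$.

Otherwise apply Lemma \ref{blocks} with $\beta=x/3$. Six blocks would have total more than $x$, so $k\le5$. The blocks then have total less than $5\alpha\le x$, so there is a large exponent. This rules out $k\ge4$, as four blocks have total more than $2x/3$. If $k$ is $2$ or $3$, there is exactly one large exponent, and $\nu_1\ge x-3\alpha\ge(x-\alpha)/2$. If $k\le1$, there are at most two large exponents, and again $\nu_1\ge(x-\alpha)/2$. By \eqref{five},
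\[
x+\nu_1\ge\frac{3x-\alpha}2\ge1+2\alpha,\qquad\nu_1>\frac x3>\alpha.
\]
Hence Proposition \ref{shiftI} applies and completes the proof.\qed

\subsection{Proof of Theorem \ref{thmD}}
It suffices to consider a range $V/2<v\le V$ with $V\geq1$. Define $\alpha$ by $q^\alpha=Vq^\delta$, so that $\alpha\le x-3/4\le x/4$. If there is a subsum in $[\alpha,x-\alpha]$, we separate the variables as in Method 1 and apply Proposition \ref{shiftII}.

Otherwise Lemma \ref{blocks}, applied to this interval, gives $k\le1$. So there is a large exponent, and $\nu_1>x-\alpha\ge3/4$. Then $\nu_1>\alpha$ and $x+\nu_1\ge\alpha+3/2\ge1+2\alpha$. Proposition \ref{shiftI} gives $\Sigma\lep Xv^{-1}q^{-\eta}$ for every $v$ and $u$, and we sum this over $v$.\qed

\end{document}
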